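\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\bf\LARGE A Decay-Independent Signal of a Light}\\[3.5mm]
{\bf\LARGE CP-Violating Higgs Boson in Diffraction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip

\centerline{\bf Abstract} \noindent
Exclusive diffractive searches for a light Higgs boson have been assessed by
adding a $b\bar b$ resonance peak to the QCD continuum, so that the projected
signal vanishes with the $b\bar b$ branching ratio $\B$. In this Letter we add
the amplitudes and obtain the leading-order line shape and optimal significance
in closed form. The interference is as large as the peak even for
$\B\simeq1$, and it survives as $\B\to0$. One angular moment of the spectrum
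shows a dip whose area is fixed by the bottom Yukawa coupling alone. For any
state narrower than the mass resolution, this gives a lower bound on the
significance that holds whatever its other decay modes and its couplings to heavy
coloured particles. A second moment does the same for CP violation. At 40~GeV,
with the optimistic detector assumptions of earlier work and $|\cos\theta|<0.9$,
the bound reaches $5\sigma$ for a scalar coupling about twice that of the
Standard Model.

\newpage

An extended Higgs sector can contain a light neutral boson of indefinite CP
parity~\cite{PW} that couples to bottom quarks but hardly at all to $W$ and $Z$
bosons. Cox, Forshaw, Lee, Monk and Pilaftsis~\cite{Cox} proposed to look for it
in the exclusive reaction $p+p\to p+H+p$ with $H\to b\bar b$. For the CPX scenario
of the Minimal Supersymmetric Standard Model they estimated a significance above
$2\sigma$ at the LHC for masses over 20~GeV. Khoze, Martin and Ryskin~\cite{KMR}
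refined this to $3.7\sigma$ at 40~GeV with 300~fb$^{-1}$, and proposed the
$\tau^+\tau^-$ mode and an azimuthal CP asymmetry of the protons. Later work
treated overlapping resonances~\cite{ELP}, detector effects~\cite{CLP} and the
continuum~\cite{Shuvaev,MPS}. All these projections depend on the model through
the product $\Gamma(H\to gg)\,\B$, where $\B$ is the branching ratio of the
observed mode. They fail if $H$ decays mainly into other states, or if the loops
in the $ggH$ vertex interfere unfavourably.

In this Letter we show that the $b\bar b$ search needs neither a large branching
ratio nor a favourable $ggH$ vertex. To our knowledge, the studies of the exclusive
reaction have all added signal and continuum as cross-sections. The two processes,
however, produce the $b\bar b$ pair in the same colour and $J_z$ state, and both
amplitudes are proportional to the quark mass. We calculate their coherent sum
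and separate the interference from the peak by its angular dependence. Our main
result is the lower bound~(\ref{floor}) on the significance.

Resonance--continuum interference is well known in other reactions.
Fano~\cite{Fano} described the line shape, and dips in $gg\to H\to t\bar t$ were
found in \cite{GH,DSW}. Dixon and Sofianatos~\cite{DS} calculated the effect in
$\gamma\gamma\to H\to b\bar b$. Jung, Song and Yoon~\cite{JSY} gave a general
correction to the narrow-width rate and applied it to inclusive
$gg\to H\to b\bar b$ at large masses. The different dependence of peak and
interference on the total width underlies the width measurements of
\cite{DL,CCHL}. Most recently, Djouadi and Ellis~\cite{DE} have stressed that
unitarity fixes the absorptive interference in $gg\to A\to t\bar t$, and that
interference gains in importance when other decays open. We use these ideas.
What we add is the exclusive line shape with CP mixing, the bounds that follow
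from it, and the observables that attain them.

We consider a spin-0 boson of mass $M_H$ and total width $\Gamma_H\ll M_H$, with
\begin{equation}
\mathcal{L}_{Hb\bar b}=-\frac{m}{v}\,H\,\bar b\,(g_S+ig_P\gamma_5)\,b\,,
\end{equation}
where $m$ is the bottom mass and $v\simeq246$~GeV. Its other decay modes and its
couplings to coloured particles heavier than $M_H/2$ are arbitrary. We neglect the
loops of lighter quarks for now. For a pair of mass $M=\sqrt s$, emitted at polar
angle $\theta$ in its rest frame, we write
\begin{equation}
c=\cos\theta,\qquad \beta=\sqrt{1-\frac{4m^2}{s}},\qquad w=1-\beta^2c^2,\qquad
L=\ln\frac{1+\beta}{1-\beta}\,.
\end{equation}

As in \cite{Cox,KMR}, we use the factorized description of \cite{Durham} with
on-shell hard amplitudes, which we take at leading order. The exclusive amplitude
is $\mathcal A=T^{ij}\mathcal M_{ij}$, where $\mathcal M_{ij}$ is the
colour-averaged amplitude for gluons with transverse polarizations $i,j=1,2$. The
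tensor $T^{ij}$ contains the screening-gluon loop, the Sudakov factor and the soft
rescattering, and is common to signal and continuum. We decompose it as
\begin{equation}
T^{ij}=\tfrac12\,T\,(\delta^{ij}+t\,\varepsilon^{ij})+T_2^{ij}\,,\qquad
\varepsilon^{12}=-1\,.
\end{equation}
The small parameter $t$ is odd in the azimuthal angle $\varphi$ between the
protons and vanishes for forward protons~\cite{KMR}. The symmetric traceless part
$T_2$ has $|J_z|=2$. It does not interfere with the rest once the jet azimuth is
integrated over, so we count it as incoherent background.

We begin with the continuum, $g(k_1)g(k_2)\to b(p)\bar b(\bar p)$, with $k_1$
along the $z$ axis. The colour average gives a factor $1/6$ and removes the
three-gluon vertex. The longitudinal part of $p$ is $y_1k_1+y_2k_2$ with
$y_{1,2}=(1\pm\beta c)/2$, so that $y_1y_2=w/4$. With the notation
$\{X\}\equiv\bar u(p)Xv(\bar p)$,
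\begin{equation}
\mathcal M_{ij}=\frac{2\pi\alpha_s}{3s}\left\{
\frac{\gamma^i(\slashed p-\slashed k_1+m)\gamma^j}{y_2}+
\frac{\gamma^j(\slashed p-\slashed k_2+m)\gamma^i}{y_1}\right\}.
\end{equation}
The transverse part of $p$ drops out of both $J_z=0$ projections. Putting
$K=k_2-k_1$, the braces become
\begin{align}
\tfrac12\delta^{ij}:&\quad
\left\{\frac{y_2\slashed K-m}{y_2}-\frac{y_1\slashed K+m}{y_1}\right\}
=-\frac{4m}{w}\,\{1\}\,,\nonumber\\
\tfrac12\varepsilon^{ij}:&\quad
-\left\{\gamma^1\gamma^2\Big(\frac{4m\beta c}{w}-2\slashed K\Big)\right\}
=-\frac{4m}{w}\,\{i\gamma_5\}\,.
\label{proj}
\end{align}
The last step uses two identities. The first,
$\{\gamma^1\gamma^2\}=\beta c\,\{i\gamma_5\}$, follows from the rest-frame
spinors. The second, $\{\gamma^1\gamma^2\slashed K\}=-2m\{i\gamma_5\}$, follows from
$\gamma^1\gamma^2\slashed K=-i(\slashed p+\slashed{\bar p})\gamma_5$ and the Dirac
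equation. Equation~(\ref{proj}) agrees with the Born amplitudes in
\cite{Shuvaev,JSY}. The spin sums are $\sum|\{1\}|^2=2s\beta^2$ and
$\sum|\{i\gamma_5\}|^2=2s$, with no cross term.

The amplitude for Higgs production is $T\alpha_s s\,(S+tP)/(4\pi v)$, where $S$
and $P$ are the scalar and pseudo-scalar form factors, normalized as in
\cite{Cox}. Their real parts depend on the model. Their imaginary parts, and with
them the sign relative to the continuum, are fixed by unitarity:
\begin{equation}
2\,\im\mathcal M_{gg\to H}=\frac{3\beta}{16\pi}\int_{-1}^1dc\,
\sum_{\rm spins}\mathcal M^*_{H\to b\bar b}\,\mathcal M_{gg\to b\bar b}\,.
\end{equation}
Inserting $\mathcal M_{H\to b\bar b}=-(m/v)\{g_S+ig_P\gamma_5\}$ and
$\int_{-1}^1dc/w=L/\beta$ gives
\begin{equation}
I_S\equiv\im S=\frac{2\pi m^2L}{M_H^2}\,\beta^2g_S\,,\qquad
I_P\equiv\im P=\frac{2\pi m^2L}{M_H^2}\,g_P\,,
\label{Im}
\end{equation}
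which are the known absorptive parts of the quark loop.

Let $x=M-M_H$. We evaluate slowly varying factors at $M=M_H$; the remainder has
no pole and is absorbed in the smooth background. The $J_z=0$ amplitude is then
\begin{equation}
\mathcal A=-\frac{8\pi\alpha_s m\,T}{3M_H^2}
\left\{\frac{1+it\gamma_5}{w}
-\lambda\,\frac{(S+tP)(g_S+ig_P\gamma_5)}{x+i\Gamma_H/2}\right\},\qquad
\lambda=\frac{3M_H^3}{64\pi^2v^2}\,.
\end{equation}
To square it we introduce
\begin{equation}
\psi(x)=\frac{i/\pi}{x+i\Gamma_H/2}\,,\qquad
\mu=\frac{\lambda M_H^2}{4m^2\beta^3}\,,\qquad \rho=\frac{2\beta}{L}\,.
\end{equation}
Here $\re\psi$ is a Lorentzian of unit area and $\im\psi$ is odd in $x$. In the
resonance term we use $|x+i\Gamma_H/2|^{-2}=(2\pi/\Gamma_H)\,\re\psi$ and
\begin{equation}
\B\,\Gamma_H=\frac{3m^2M_H\beta}{8\pi v^2}\,(\beta^2g_S^2+g_P^2)\,.
\end{equation}
In the cross term we use~(\ref{Im}) to write
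$\beta^2g_S+tg_P=(I_S+tI_P)M_H^2/(2\pi m^2L)$. The result is
\begin{align}
\frac{d\sigma}{dM\,dc}&=\sigma_0\left[\frac{1+|t|^2/\beta^2}{w^2}
+\mu\,\re(\zeta\psi)\right],\nonumber\\
\zeta&=\B\,|S+tP|^2+\frac{2i\rho}{w}\,(S+tP)(I_S+tI_P)^*\,,
\label{shape}
\end{align}
where $\sigma_0\propto|T|^2$ is the continuum at $c=t=0$. The first term of
$\zeta$ is the usual signal. The second is of the same order in every coupling,
and it does not vanish as $\Gamma_H\to0$ or $\B\to0$.

For forward protons, writing $S=R+iI_S=|S|e^{i\delta}$, this reads
\begin{equation}
\frac{1}{\sigma_0}\frac{d\sigma}{dM\,dc}=\frac1{w^2}
+\Big(\mu\B|S|^2-\frac Ww\Big)\re\psi-\frac{R}{I_S}\,\frac Ww\,\im\psi\,,
\label{forward}
\end{equation}
with
\begin{equation}
W=2\mu\rho I_S^2=\frac{3m^2M_H\beta^2L}{16v^2}\;g_S^2\,.
\label{W}
\end{equation}
The term $-W/w$ is an absorption line. Physically, $b\bar b$ pairs from the
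continuum annihilate into $H$ and are lost, whatever $H$ then decays into. The
area $W$ contains neither $R$ nor $\B$. Integrating over mass and over $|c|<c_0$,
we find that the usual signal must be multiplied by
\begin{equation}
C=1-\frac{\eta}{\B}\,\sin^2\delta\,,\qquad
\eta=\frac{4\,\mathrm{artanh}(\beta c_0)}{c_0L}\,.
\label{C}
\end{equation}
This is the exclusive analogue of the factor defined in \cite{JSY}. It can
vanish, so a counting experiment has blind spots.

We now ask how well one can do by giving each event a weight $\omega(M,c)$. We
define the significance $Z$ as the expected shift of the weighted count, divided by
its standard deviation in the absence of $H$. For a mass window this is the
familiar ratio of signal to the square root of background. Let $\Lambda$ be the
integrated luminosity times efficiency. We take the total background to be
$\sigma_0/(fw^2)$, where $f\le1$ is the coherent fraction. We assume that it is
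known from side-bands, and we quote statistical errors only. Angular brackets
denote averages over $|c|<c_0$, and $N=2c_0f\Lambda\sigma_0$.

A Gaussian mass resolution $\sigma_M$ replaces $\psi$ by
\begin{equation}
\Psi(x)=\frac1\pi\int_0^\infty d\tau\,
e^{ix\tau-\Gamma_H\tau/2-\sigma_M^2\tau^2/2}\,.
\end{equation}
Only positive frequencies occur, so $\int\Psi^2dx=0$. Parseval's theorem gives
$\int|\Psi|^2dx$, and hence for any complex $\zeta$
\begin{equation}
\int dx\,[\re(\zeta\Psi)]^2=\frac{|\zeta|^2}{\Delta}\,,\qquad
\Delta=\frac{2\sqrt\pi\,\sigma_M}{e^{u^2}\mathrm{erfc}\,u}\,,\qquad
u=\frac{\Gamma_H}{2\sigma_M}\,.
\label{Delta}
\end{equation}
The length $\Delta$ plays the part of the mass window. It equals
$2\sqrt\pi\,\sigma_M$ at $\Gamma_H=0$, and has grown by only a factor 1.6 at
$\Gamma_H=\sigma_M$.

By the Cauchy--Schwarz inequality, the best weight is the ratio of excess to
background~\cite{AS}, and it gives
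$Z_{\rm opt}^2=N\mu^2\langle w^2|\zeta|^2\rangle/\Delta$. For $t=0$ we have
$w\zeta=S\,[\B Rw-iI_S(\B w-2\rho)]$, and therefore
\begin{equation}
Z_{\rm opt}^2=\frac{N\mu^2}{\Delta}\,(R^2+I_S^2)
\Big[\B^2R^2\langle w^2\rangle+I_S^2\big\langle(\B w-2\rho)^2\big\rangle\Big]\,.
\label{opt}
\end{equation}
The incoherent treatment corresponds to setting $\rho=0$. Since
$Z_{\rm opt}$ stays finite as $\B\to0$, it exceeds the incoherent result in that
limit by the factor $2\rho|\sin\delta|/(\B\sqrt{\langle w^2\rangle})$.

Completing the square in $\B$ gives
\begin{equation}
\big\langle(\B w-2\rho)^2\big\rangle
=\langle w^2\rangle(\B-\B_*)^2+4\rho^2\kappa^2\,,\qquad
\B_*=\frac{2\rho\langle w\rangle}{\langle w^2\rangle}\,.
\end{equation}
With $z=\beta^2c_0^2$ we have $\langle w\rangle=1-z/3$ and
$\langle w^2\rangle=1-2z/3+z^2/5$, so that
\begin{equation}
\kappa^2=1-\frac{\langle w\rangle^2}{\langle w^2\rangle}
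=\frac{4z^2}{45-30z+9z^2}>0\,.
\end{equation}
Dropping the non-negative terms in $R^2$ and $(\B-\B_*)^2$ from~(\ref{opt}), and
using~(\ref{W}), we arrive at
\begin{equation}
\boxed{\;Z_{\rm opt}\ \ge\ \kappa W\sqrt{N/\Delta}\ \equiv\ Z_1\,g_S^2
\quad\text{for all }R,\ \B\text{ and }g_P\,.\;}
\label{floor}
\end{equation}
The total width enters only through $\Delta$. Equality holds at $R=0$ and
$\B=\B_*$. The bound therefore cannot be improved when $\B_*\le1$, as happens at
$M_H=40$~GeV for $c_0=1/2$, where $\B_*=0.97$.

No knowledge of $R$ or $\B$ is needed to reach this bound. Take the weight
\begin{equation}
\omega=h(c)\,\re\Psi(x)\,,\qquad
h=w-\frac{\langle w\rangle}{\langle w^2\rangle}\,w^2\,,
\label{weight}
\end{equation}
for which $\langle h\rangle=0$ and
$\langle h/w\rangle=\langle h^2/w^2\rangle=\kappa^2$. The isotropic peak
in~(\ref{forward}) cancels because $\langle h\rangle=0$, and the last term cancels
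because it is odd in $x$. The weighted count shifts by
$-N\kappa^2W/(f\Delta)$ and has variance $N\kappa^2/(f^2\Delta)$, so its
significance is exactly $Z_1g_S^2$. If the background has a different angular
shape but nowhere exceeds $\sigma_0/(fw^2)$, the variance is no larger and the
bound still holds.

The same data determine the couplings. The three resonant structures
in~(\ref{forward}) are linearly independent, and each is measured relative to the
continuum, so the gluon luminosity and the gap survival factor cancel. Provided $f$
is known, the dip gives $|g_S|$ with relative statistical error $1/(2Z_1g_S^2)$,
and no assumption about unseen decays is needed. The odd term then gives $R/g_S$,
and the isotropic term gives $\B$.

The weight~(\ref{weight}) also isolates CP violation when the protons are not
forward. We neglect the real part of the soft rescattering amplitude, which makes
$t$ real. Then~(\ref{shape}) gives
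\begin{equation}
\langle h\,\re\zeta\rangle=-2\rho\kappa^2\,(I_S+tI_P)^2\,.
\end{equation}
Let a bar denote the average over proton momenta, weighted with $\sigma_0$. Odd
powers of $t$ average to zero, and we include the $t^2$ part of the continuum
in $f$. The weight $\omega$ now selects $I_S^2+\overline{t^2}I_P^2$. The weight
$t\omega$ selects $2\overline{t^2}I_SI_P$, and its variance is $\overline{t^2}$
times that of $\omega$. Their significances are
\begin{equation}
Z=Z_1\Big(g_S^2+\overline{t^2}\,\frac{g_P^2}{\beta^4}\Big)\,,\qquad
Z_{\rm CP}=2Z_1\sqrt{\overline{t^2}}\;\frac{|g_Sg_P|}{\beta^2}\,.
\label{CP}
\end{equation}
Thus~(\ref{floor}) persists, and it extends to every phase of the Yukawa coupling.
The asymmetry of \cite{KMR} is proportional to $\re(SP^*)$, which mixes the bottom
and heavy-particle loops and can vanish by accident. The moment $t\omega$ is
non-zero precisely when the bottom Yukawa coupling violates CP.

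\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
\hline
$M_H$ [GeV] & 30 & 40 & 50\\
\hline
continuum for $|c|<1/2$ [fb/GeV], from \cite{KMR} & 16000 & 1400 & 200\\
$\sigma_0$ [fb/GeV] & 13400 & 1165 & 166\\
$I_S/g_S$ & 0.482 & 0.328 & 0.236\\
$W/g_S^2$ [MeV] & 6.42 & 10.35 & 14.57\\
$\eta$ for $c_0=0.5$ & 1.11 & 0.98 & 0.90\\
\hline
$Z_1$ for $c_0=0.5$ & 0.54 & 0.27 & 0.15\\
$Z_1$ for $c_0=0.9$ & 2.8 & 1.4 & 0.76\\
$|g_S|$ sufficient for $5\sigma$, $c_0=0.5$ & 3.0 & 4.3 & 5.8\\
$|g_S|$ sufficient for $5\sigma$, $c_0=0.9$ & 1.3 & 1.9 & 2.6\\
\hline
\end{tabular}
\caption{\it The bound~(\ref{floor}) for $m=4.5$~GeV, $\Lambda=100$~fb$^{-1}$,
$\Delta=1$~GeV and $f=1$. The first row is input. The others are evaluations of
the formulae in the text.}
\label{tab}
\end{table}

To compare with the existing projections, we adopt the inputs of \cite{KMR}. We take
their continuum cross-sections and convert them to $\sigma_0$ using
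\begin{equation}
\int_{-c_0}^{c_0}\frac{dc}{w^2}=\frac{c_0}{1-z}
+\frac{\mathrm{artanh}(\beta c_0)}{\beta}\,.
\end{equation}
We set $\Delta=1$~GeV, $f=1$ and $\Lambda=100$~fb$^{-1}$, which reproduces their
$3.7\sigma$ from a 14~fb signal at 40~GeV. As a check on our normalization, that
signal with $\B=0.92$ and $\mu=0.107$~GeV implies $|S|=0.35$. This is half the
Standard Model value, in line with the suppression quoted in \cite{KMR}.
Table~\ref{tab} shows the resulting bounds. The gain from $c_0=0.5$ to
$c_0=0.9$ requires tagging jets with $p_T\simeq8.5$~GeV at $M_H=40$~GeV.

The improvement is largest when other decays dominate. Consider $M_H=40$~GeV,
$g_S=2$ and $\B=0.1$, with only the bottom loop contributing, so that
\begin{equation}
R=g_S\,(1-\beta^2)\big[1-\tfrac14\beta^2(L^2-\pi^2)\big]\,.
\end{equation}
With the standard cut $c_0=1/2$, the incoherent counting estimate is $1.5\sigma$,
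whereas~(\ref{opt}) gives $13\sigma$ with the same cut. As $\B$ is reduced at fixed
$\Delta$, the first number tends to zero and the second does not.

When $b\bar b$ decays dominate, our result instead corrects the earlier estimates
downwards. For production through the bottom loop with $\B=0.92$ and $c_0=1/2$,
Eq.~(\ref{C}) gives $C=-0.20$, $-0.03$ and $0.10$ at 30, 40 and 50~GeV. The peak
is almost entirely cancelled. Even at 120~GeV, the region studied in \cite{ELP},
one finds $C=0.52$. At the CPX point of \cite{KMR}, the counting significance becomes
$3.7\,|1-1.07\sin^2\delta|$, while the optimal analysis with $c_0=0.9$ gives
$4.3\,(1-0.82\sin^2\delta)^{1/2}$. The latter is larger for every $\delta$ and never
falls below 1.8. The phase $\delta$ is not quoted in \cite{KMR}, and we claim no
gain over $3.7\sigma$ at that point. There the $\tau^+\tau^-$ mode, which has no QCD
continuum, remains the better one; its rate, however, vanishes with its branching
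ratio.

The asymmetry $A\simeq0.07$ and the coupling ratios in Table~3 of \cite{KMR}
correspond roughly to $t\simeq0.044\sin\varphi$. At 40~GeV with $c_0=0.9$,
Eq.~(\ref{CP}) then gives $Z_{\rm CP}\approx0.09\,|g_Sg_P|$. Evidence for CP
violation from this moment therefore needs couplings of about 6 or more.

These numbers are leading-order statistical projections, and several
qualifications apply. Loops of lighter quarks multiply the dip by $\im S/I_S$. For
a charm quark of mass 1.5~GeV and reduced scalar coupling $g_c$, this factor is
$1+0.18\,g_c/g_S$ at 40~GeV. Higher-order QCD corrections are likely to matter,
since they roughly halve the continuum at 120~GeV~\cite{Shuvaev}, and we have not
calculated them. As an indication, lowering $m$ to 3.3~GeV in both $W$ and
$\sigma_0$ halves $Z_1$ at 40~GeV. The existence of a bound is more robust than its
value, because it rests on the isotropy of a spin-0 decay. For any line shape with
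$\zeta=\zeta_0+S\,j(c)$ and constant $\zeta_0$, the argument above gives
\begin{equation}
Z_{\rm opt}^2\ \ge\ \frac{N\mu^2}{\Delta}\,|S|^2\,
\min_{\xi\in\mathbb C}\big\langle w^2|j-\xi|^2\big\rangle\,.
\end{equation}
The minimum is unchanged by an overall phase of $j$, and vanishes only if $j$ is
isotropic.

The experimental inputs are optimistic too. The choice $\Delta=1$~GeV means
$\sigma_M\le0.28$~GeV, and we have not modelled triggering, pile-up or the
look-elsewhere effect. The coupling needed for a given significance grows only as
$(\Delta/f\Lambda)^{1/4}$, however. With $\sigma_M=2$~GeV, $f=0.3$ and
$\Lambda=10$~fb$^{-1}$, the couplings in Table~\ref{tab} rise by a factor of about
3.9. Suitable proton taggers do not yet exist: stations at 420~m would reach down
to 43~GeV at the HL-LHC~\cite{PPS}, and lower masses would need further acceptance.
Finally, the CPX point of \cite{KMR} has no state at 125~GeV and serves here only
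for comparison. Our bounds do not rely on it, and we have not examined the other
constraints on any particular model.

Although we have considered a single boson, the area of the dip is equally simple
for several nearly degenerate states with arbitrary mixing, such as those
of \cite{ELP}. Their propagator is a matrix $D=(x-\mathcal H)^{-1}$ whose poles
lie in the lower half-plane, so its symmetric integral over $x$ is $-i\pi$ times
the unit matrix. The mass-integrated interference is then given by~(\ref{W}) with
$g_S^2$ replaced by $\sum_ig_{S,i}^2$. Mixing can therefore reshape the
absorption line, but it cannot reduce its area.

\end{document}
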